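# A short proof of the r/n bound for Friedman's statistic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaunt and Reinert proved that Friedman's statistic for $r$ treatments and $n$ trials is within order $r/n$ of the $\chi^2_{r-1}$ law, for test functions with three bounded derivatives. We give a short, self-contained proof of the stronger bound $46(r-1)\|h''\|/n$ and show that it is sharp up to the constant. The proof leaves out one trial and makes one Taylor expansion in one real variable.

## 1. Introduction

Let $n\ge1$, $r\ge2$ and $d=r-1$. Let $\pi_1,\dots,\pi_n$ be independent uniform permutations of $\{1,\dots,r\}$, and put

$$
X_i=\sqrt{\frac{12}{r(r+1)}}\,\Big(\pi_i(j)-\frac{r+1}{2}\Big)_{j=1}^{r}\in\mathbb R^r,
\qquad
F=\frac1n\,|X_1+\dots+X_n|^2 .
$$

Then $F$ is Friedman's statistic [1] under the null hypothesis. Let $Y\sim\chi^2_d$, let $\|\cdot\|$ denote the supremum norm, and for $h:[0,\infty)\to\mathbb R$ write

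$$
\delta(h)=\mathbb Eh(F)-\mathbb Eh(Y).
$$

### Previous results

Gaunt and Reinert [2, Theorem 1.1] proved that, if $h',h'',h'''$ are bounded, then

$$
|\delta(h)|\le\frac rn\Big[585\|h'\|+\Big(2679+\frac{431r}{n}\Big)\|h''\|+\Big(3905+\frac{646r}{n}\Big)\|h'''\|\Big]. \tag{1}
$$

Their theorem also states that the rate $r/n$ is optimal. Bounds of order $1/n$ for fixed $r$ appear in [3] and [4, Example 3.5] as applications of general multivariate theorems. I know of no other proof of (1) and of no improvement on it for general $r$.

In Kolmogorov distance, Jensen [5] obtained $O_r(n^{-1+1/r})$, and Puchkin and Ulyanov [6] obtained $O_r(n^{-1})$ for $r\ge6$. An explicit Kolmogorov bound, which tends to zero when $\sqrt r/n\to0$, is deduced from (1) in [2].

### What is new

**Theorem.**

**(a)** *For all $n\ge1$, $r\ge2$ and every $h$ with a Lipschitz derivative,*

$$
|\delta(h)|\le 46\,\frac{r-1}{n}\,\|h''\| ,
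$$

*where $\|h''\|$ is the Lipschitz constant of $h'$.*

**(b)** *For every $r\ge2$ and $\varepsilon>0$ there is a function $h$, with $h',h'',h'''$ bounded and $\|h''\|>0$, such that*

$$
|\delta(h)|\ge(1-\varepsilon)\,\frac{r-1}{n}\,\|h''\|\qquad\text{for all } n\ge1 .
$$

Part (a) implies (1). Part (b) is the optimality statement. The argument for optimality in [2] takes $h(x)=\cos tx$ and identifies the coefficient of $t^2=\|h''\|$ in $\delta(h)$. Part (b) uses the same normalisation, with one test function for all $n$. In particular, the order $1/n$ in (1) cannot be improved.

The normalisation matters for the dependence on $r$. Relative to $\|h'\|+\|h''\|+\|h'''\|$, the exact order of the error is $\sqrt r/n$, so optimality in $r$ would be false if read in that sense. This is proved in the appendix, together with a Kolmogorov bound that is uniform in $r$. The proof of the Theorem does not use the appendix.

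### Method

The proof in [2] passes to the multivariate normal Stein equation and combines an exchangeable pair with a second, local expansion. It estimates more than a dozen remainder terms using eight moment lemmas, and it treats $r=2$ and $n\le292$ separately.

We use the fact that $|X_n|$ is constant. Given the other trials, $F$ is therefore an affine function of a single symmetric real random variable $T$, and we expand in $T$ alone. No case distinctions are needed, and no estimate is quoted from the literature.

Some ingredients are known. Leaving out one summand is a basic device of Stein's method [7], and a close relative of $T$ is used in [2] to bound some of the remainders. Writing ranks as conditional expectations is a classical idea of Hájek; see [8]. The two bounds in Lemma 3 are due to Luk [9] and to Gaunt, Pickett and Reinert [10, Lemma 2.1], and we reprove them by a maximum principle. It is remarked in [10, Section 3] that the second of these bounds reduces the smoothness required of $h$ when there is one degree of freedom.

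## 2. Proof of the Theorem

Write $\xi=(\xi_1,\dots,\xi_r)$ for $X_n$. We have

$$
\sum_j\xi_j=0,\qquad |\xi|^2=d,\qquad -\xi\overset{\text{law}}{=}\xi ,
$$

where the last property comes from reversing the ranking. By independence, $\mathbb E|X_1+\dots+X_k|^2=kd$ for $k\le n$. In particular $\mathbb EF=d$.

**Lemma 1.** *If $v\in\mathbb R^r$ and $\sum_jv_j=0$, then*

$$
\mathbb E\langle \xi,v\rangle^2=|v|^2,\qquad \mathbb E\langle \xi,v\rangle^4\le\tfrac{27}{4}|v|^4 .
$$

*Proof.* The coordinates of $\xi$ are exchangeable. Hence $|\xi|^2=d$ gives $\mathbb E\xi_j^2=1-1/r$, and then $\sum_j\xi_j=0$ gives $\mathbb E\xi_j\xi_k=-1/r$ for $j\neq k$. The first claim follows.

Realise $\pi_n$ as the ranks of independent variables $U_1,\dots,U_r$ that are uniform on $[-\sqrt3,\sqrt3]$. The order statistics are independent of the ranks, and the $k$-th has mean $\sqrt{12}\,\big(\frac{k}{r+1}-\frac12\big)$. Thus $\xi=\sqrt{1+1/r}\;\mathbb E[U\mid\pi_n]$. Since $\mathbb EU_j^2=1$ and $\mathbb EU_j^4=9/5$, Jensen's inequality gives

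$$
\mathbb E\langle\xi,v\rangle^4\le\tfrac94\,\mathbb E\langle U,v\rangle^4
=\tfrac94\Big(3|v|^4-\tfrac65\sum_jv_j^4\Big)\le\tfrac{27}4|v|^4. \qquad\square
$$

The chi-square Stein operator is

$$
\mathcal Ag(x)=2xg'(x)+(d-x)g(x).
$$

The next lemma is the main step.

**Lemma 2.** *If $g\in C^3[0,\infty)$ and $x|g'''(x)|\le M$ for all $x$, then*

$$
\Big|\,\mathbb E\mathcal Ag(F)-\frac2n\,\mathbb E\big[(2F-d)g'(F)\big]\Big|\le\frac{43}{2}\,\frac{Md}{n}.
$$

*Proof.* Put

$$
V=X_1+\dots+X_{n-1},\qquad W=|V|^2,\qquad T=\langle \xi,V\rangle ,
$$

so that $nF=W+d+2T$. The $n$ variables $\langle X_i,\sum_{j\ne i}X_j\rangle$ sum to $n(F-d)$, and by symmetry they have the same conditional mean given $F$. Therefore

$$
\mathbb E[T\mid F]=F-d,\qquad \mathbb E[W\mid F]=nF-(2F-d).
$$

Set $b=(W+d)/2$ and $\varphi(t)=g\big(2(b+t)/n\big)$ for $t\ge -b$. Then $\varphi(T)=g(F)$ and $\varphi'(T)=\frac2n g'(F)$, so the two conditional means give

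$$
\mathbb E\mathcal Ag(F)=\frac2n\,\mathbb E\big[(2F-d)g'(F)\big]+\mathbb E\big[W\varphi'(T)-T\varphi(T)\big]. \tag{2}
$$

Condition on $V$. This fixes $W$, $b$ and $\varphi$. The variable $T$ is symmetric, and by Lemma 1 it has variance $W$ and fourth moment at most $\frac{27}4W^2$. Hence $WP'(T)-TP(T)$ has conditional mean zero for $P(t)=1,t,t^2$. In the last term of (2) we may therefore replace $\varphi$ by the remainder $R$ of its second-order Taylor expansion at $0$.

Since $|T|\le\sqrt{Wd}\le b$, we have $b+sT\ge(1-s)b>0$ for $0\le s<1$. The hypothesis on $g$ gives

$$
(1-s)\,|\varphi'''(sT)|\le\frac{4M(1-s)}{n^2(b+sT)}\le K:=\frac{4M}{n^2b}.
$$

Consequently

$$
|R'(T)|=\Big|T^2\!\int_0^1(1-s)\varphi'''(sT)\,ds\Big|\le KT^2,
$$

$$
|R(T)|=\Big|\frac{T^3}{2}\!\int_0^1(1-s)^2\varphi'''(sT)\,ds\Big|\le\frac K4|T|^3 .
$$

Using $W\le2b$, we obtain

$$
\big|\mathbb E[WR'(T)-TR(T)\mid V]\big|\le K\Big(1+\frac{27}{16}\Big)W^2\le\frac{43}{2}\,\frac{MW}{n^2}.
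$$

The lemma follows because $\mathbb EW\le nd$. $\square$

Let $q(x)=x^{d/2}e^{-x/2}$. The density of $Y$ is proportional to $q(x)/x$, and

$$
(qg)'(x)=\frac{q(x)}{2x}\,\mathcal Ag(x). \tag{3}
$$

**Lemma 3.** *Let $h\in C^\infty[0,\infty)$ be affine for large $x$, with $\|h''\|\le1$ and $\mathbb Eh(Y)=0$. Then $h=\mathcal Ag$ for some $g\in C^\infty[0,\infty)$ with $|g'(x)|\le\frac12$ and $x|g'''(x)|\le2$ for all $x$.*

*Proof.* By (3), a solution is

$$
g(x)=\frac1{q(x)}\int_0^x\frac{h(t)q(t)}{2t}\,dt=-\frac1{q(x)}\int_x^\infty\frac{h(t)q(t)}{2t}\,dt. \tag{4}
$$

The two expressions agree because $\mathbb Eh(Y)=0$. Substituting $t=sx$ in the first and $t=x+s$ in the second gives

$$
g(x)=\frac12\int_0^1h(sx)\,s^{d/2-1}e^{(1-s)x/2}\,ds
=-\frac12\int_0^\infty\frac{h(x+s)}{x}\Big(1+\frac sx\Big)^{d/2-1}e^{-s/2}\,ds .
$$

The first formula shows that $g\in C^\infty[0,\infty)$. Since $h$ is eventually affine, the second shows that $g(x)=\gamma(1/x)$ for large $x$, with $\gamma\in C^\infty[0,1]$. Hence $g'(x)$ and $xg''(x)$ tend to $0$ as $x\to\infty$.

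Put $p=d+4$ and $m(x)=(p-x)g''(x)$. Differentiating $\mathcal Ag=h$ twice gives

$$
2xg'''+m=h''+2g'. \tag{5}
$$

If $g'$ is positive somewhere, it attains its maximum at some $x$. Either $x>0$, and then $g''(x)=0$ and $g'''(x)\le0$, or $x=0$, and then $g''(0)\le0$. In both cases the left side of (5) is at most $0$, so $g'(x)\le\frac12$. Applying this to $-h$ as well gives $\|g'\|\le\frac12$. By (5),

$$
|2xg'''+m|\le2\quad\text{everywhere}. \tag{6}
$$

If $m\not\equiv0$, then $|m|$ attains its maximum at some $x\ne p$. Either $x=0$, or $m'(x)=0$, which means $g'''(x)=m(x)/(p-x)^2$. In both cases $2xg'''(x)$ is a nonnegative multiple of $m(x)$, so (6) gives $\|m\|\le2$. A second use of (6) gives $x|g'''(x)|\le2$ everywhere. $\square$

**Proof of part (a).** By scaling we may assume $\|h''\|\le1$. Suppose first that $h$ is smooth and eventually affine. Apply Lemma 3 to $h-\mathbb Eh(Y)$, and then Lemma 2 with $M=2$:

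$$
|\delta(h)|=|\mathbb E\mathcal Ag(F)|\le\frac{\mathbb E(2F+d)}{n}+\frac{43d}{n}=\frac{46d}{n}.
$$

For general $h$, choose smooth compactly supported $\psi_k$ with $|\psi_k|\le1$ and $\psi_k\to h''$ almost everywhere. The bound holds for

$$
h_k(x)=h(0)+h'(0)x+\int_0^x(x-t)\psi_k(t)\,dt .
$$

Since $h_k\to h$ pointwise and $|h_k(x)-h(x)|\le x^2$, it holds for $h$ by dominated convergence. $\square$

**Proof of part (b).** All $O(\cdot)$ constants here are absolute. For $L\ge1$ put

$$
\ell=L\sqrt d,\qquad y=\frac{x-d}{\ell},\qquad g(x)=\ell\arctan y,
$$

and take

$$
h(x)=\mathcal Ag(x)=\frac{2(d+\ell y)}{1+y^2}-\ell^2\,y\arctan y .
$$

Integrating (3) over $(0,\infty)$ gives $\mathbb Eh(Y)=0$.

As functions of $y$, each of $1/(1+y^2)$, $y/(1+y^2)$ and $y\arctan y$ has bounded derivatives of orders $1,2,3$. The second derivative of the last one is $2/(1+y^2)^2$. Hence

$$
\|h'\|=O(\ell),\qquad \|h''\|=2+O(1/L),\qquad \|h'''\|=O(1/\ell). \tag{7}
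$$

Also $xg'''(x)=\ell^{-2}(d+\ell y)\arctan'''(y)=O(1/L)$.

Lemma 2 applied to the function $x-d$, with $M=0$, gives $\mathbb E(F-d)^2=2d(1-1/n)\le 2d$. Moreover

$$
\big|(2x-d)(1-g'(x))\big|=\frac{|d+2\ell y|\,y^2}{1+y^2}\le(d+\ell)y^2 .
$$

So $\mathbb E[(2F-d)g'(F)]$ differs from $\mathbb E(2F-d)=d$ by at most $2(d+\ell)/L^2\le 4d/L$. Lemma 2 applied to $g$ now yields

$$
\delta(h)=\frac{2d}{n}\big(1+O(1/L)\big). \tag{8}
$$

Compare (7) with (8) and take $L$ large, depending only on $\varepsilon$. $\square$

This completes the proof of the Theorem.

## Appendix. Two complements

### A. A Kolmogorov bound uniform in r

The condition $\sqrt r/n\to0$ in [2] is not needed for convergence in Kolmogorov distance.

**Corollary.** *For all $n\ge1$ and $r\ge3$,*

$$
\sup_z|\mathbb P(F\le z)-\mathbb P(Y\le z)|\le6n^{-1/3}.
$$

*Proof.* The density of $Y$ is at most $1/2$ when $d=2$. For $d\ge3$, Stirling's inequality bounds it by $1/(2\sqrt{\pi(d-2)})$. In both cases it is at most $1/\sqrt{2d}$.

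Let $h$ be the $C^1$ function that equals $1$ to the left of $z$, equals $0$ to the right of $z+\alpha$, and is quadratic on each half of $[z,z+\alpha]$. Then $\|h''\|=4/\alpha^2$ and $\int_z^{z+\alpha}h=\alpha/2$. Part (a), applied to $h$ and to $h(\cdot+\alpha)$, gives

$$
|\mathbb P(F\le z)-\mathbb P(Y\le z)|\le\frac{184\,d}{n\alpha^2}+\frac{\alpha}{2\sqrt{2d}} .
$$

Take $\alpha=7\sqrt{2d}\,n^{-1/3}$. $\square$

### B. The rate when all three derivatives are normalised

Here $c$ and $C$ denote positive absolute constants, which may change from line to line.

**Proposition.** *For all $n\ge1$ and $r\ge2$,*

$$
c\,\frac{\sqrt r}{n}\le\sup\big\{|\delta(h)|:\ \|h'\|,\|h''\|,\|h'''\|\le1\big\}\le C\,\frac{\sqrt r}{n}.
$$

*Proof.* For the lower bound, fix a large $L$ in (7) and (8), and divide $h$ by $C\ell$.

For the upper bound we may assume, after mollifying and subtracting a constant, that $h$ is smooth and $\mathbb Eh(Y)=0$. We quote two bounds for the solution (4) from [10, (1.8) and (1.9)], where $f'$ denotes our $2g$:

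$$
\|g'\|\le C\,\frac{\|h'\|}{\sqrt d},\qquad \|g'''\|\le C\,\frac{\|h''\|+\|h'''\|}{d}.
$$

The first term on the right of (2) is therefore at most $C\sqrt r/n$ in absolute value. Also $\|\varphi'''\|\le B:=C/(rn^3)$.

For the second term of (2), condition on $V=v$ and put $S=\sum_kv_k^4$, so that $|v|^2\le\sqrt{rS}$. We use the standard transposition coupling, as in [2]. Let

$$
D_{kl}=(v_k-v_l)(\xi_k-\xi_l),\qquad\text{so that}\qquad \sum_{k,l}D_{kl}=2rT .
$$

Swapping $\xi_k$ and $\xi_l$ preserves the law of $\xi$ and sends $(T,D_{kl})$ to $(T-D_{kl},-D_{kl})$. This symmetry, the trapezoid rule and the bound $|\xi_k|\le\sqrt3$ give

$$
\mathbb E[T\varphi(T)]=\frac1{4r}\sum_{k,l}\mathbb E\big[D_{kl}\big(\varphi(T)-\varphi(T-D_{kl})\big)\big]
=\mathbb E[\Gamma\varphi'(T)]+O(BS),
$$

where

$$
\Gamma=\frac1{4r}\sum_{k,l}D_{kl}^2=\frac12\sum_kv_k^2\xi_k^2+\frac{d|v|^2}{2r}+\frac{T^2}{r}.
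$$

We have $\mathbb E\Gamma=|v|^2=W$. The variables $\xi_k^2$ are bounded and exchangeable with constant sum, so their pairwise covariances are nonpositive. Together with Lemma 1, this gives $\operatorname{Var}\Gamma\le CS$.

Since $\Gamma$ is even in $\xi$ and $T$ is odd, $\Gamma-W$ is orthogonal to both $1$ and $T$. By Cauchy–Schwarz and Lemma 1,

$$
\begin{aligned}
\big|\mathbb E[(\Gamma-W)\varphi'(T)]\big|
&=\big|\mathbb E\big[(\Gamma-W)\big(\varphi'(T)-\varphi'(0)-T\varphi''(0)\big)\big]\big|\\
&\le CB\sqrt S\,|v|^2\le CB\sqrt r\,S .
\end{aligned}
$$

Thus, given $V=v$, the second term of (2) is at most $CB\sqrt r\,S$ in absolute value. Each coordinate of $V$ is a sum of $n-1$ independent centred variables bounded by $\sqrt3$, so $\mathbb E\sum_kV_k^4\le Crn^2$. Averaging over $V$ gives the bound $C\sqrt r/n$. $\square$
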